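\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\begin{center}
{\Large\sf The six-dimensional pure-spinor superstring\\[2mm] at all mass levels}
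\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine the BRST cohomology of the $d=6$ pure-spinor superstring of Grassi and Wyllard at every mass level, ghost number and momentum, treating the ghosts as a curved $\beta\gamma$ system. The cohomology vanishes outside ghost numbers zero and one. At ghost number one, each massive level is an unconstrained superfield. Its components are the states at the same level of the ten-dimensional superstring, with $\Spin(9)$ restricted to $\Spin(6)\times\SU(2)$. We also find the exact character of the ghost sector, and show that the ghost current and the $c=10$ stress tensor exist only patch by patch.
\end{abstract}

\section{Introduction and summary}

The pure-spinor formalism \cite{B} quantises the ten-dimensional superstring with manifest super-Poincar\'e symmetry. The price is a ghost field with values in a singular cone, which makes the massive spectrum hard to analyse covariantly. Building on the superparticles of \cite{ICTP}, Grassi and Wyllard \cite{GW} introduced simpler models of the same kind in lower dimensions. For $d=4,6$ they found vanishing central charge and Lorentz currents of affine level one, using free fields in one patch of the cone \cite{W}. They also identified the massless cohomology with the off-shell vector multiplet. Grassi and Morales \cite{GM} then studied the first massive level. We know of no determination of the higher levels.

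Our aim is to solve the $d=6$ model at all levels. We quantise the ghosts as a curved $\beta\gamma$ system \cite{MSV,Wit,N} and admit the operators that are defined on every patch. This is the quantum version of the restriction to gauge-invariant operators made in \cite{GW}, and we show that the quantisation is unique.

To state the answer, recall that level $n\geq1$ of the ten-dimensional open superstring is a $\Spin(9)$ representation of the form $(\mathbf{44}+\mathbf{84}+\mathbf{128})\otimes R_n$ \cite{GSW,HFT}, where
\begin{equation}
R_1=\mathbf{1}\,,\qquad R_2=\mathbf{9}\,,\qquad R_3=\mathbf{44}+\mathbf{16}\,,\quad\dots
\end{equation}
We restrict $R_n$ to the $d=6$ Lorentz and R-symmetry groups by $\mathbf{9}=(\mathbf{6},\mathbf{1})+(\mathbf{1},\mathbf{3})$. Let $H^g_n(k)$ be the BRST cohomology of the open (or left-moving) $d=6$ model at ghost number $g$, level $n$ and momentum $k$. We prove the following for every $k\in\CC^6$, including null and zero momentum.
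\begin{itemize}
\item[(i)] $H^g_n(k)=0$ unless $g=0$ or $g=1$.
\item[(ii)] For $n\geq1$,
\begin{equation}\label{main}
H^1_n(k)\;\cong\;\big\{\,e^{ik\cdot x}\,\Phi(\theta)\;:\;\Phi\ \text{an unconstrained $R_n$-valued superfield}\,\big\}
\end{equation}
as a representation of the supersymmetry algebra, of $\SU(2)$ and of the stabiliser of $k$. For $k\neq0$,
\begin{equation}\label{count}
\sum_{n\geq0}q^n\dim H^1_n(k)=16\prod_{m\geq1}\Big(\frac{1+q^m}{1-q^m}\Big)^8 .
\end{equation}
\item[(iii)] The character of $H^0_n(k)$ is given by (\ref{H0}) below. Apart from the constant at $k=0$, this cohomology starts at $n=2$.
\end{itemize}
In particular, the BRST operator imposes no mass-shell condition at any level.

We also find that the ghost current and the $c=10$ ghost stress tensor of \cite{GW,W} do not extend from one patch to the whole cone. This matters already at $n=1$. The classical counting in \cite{GM} includes the ghost current and gives a vanishing index, which was interpreted there as an on-shell spin-two multiplet with its antifields. In the quantum theory one finds an off-shell scalar superfield instead.

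Several of our ingredients have appeared before. The parametrisation of the cone is that of \cite{W}, where a difficulty with $\SU(2)$-covariant normal ordering was noticed. The massless sector was related to the hybrid string in \cite{GK}. Chand\'{\i}a, Linch and Vallilo \cite{CLV} met the same BRST operator in a K3 compactification and observed that it imposes the constraint of projective superspace. They also found $\SU(2)$ currents of affine level $-4$. The role of the higher \v Cech cohomology of the ghosts in $d=10$ was studied in \cite{AABN}.

Section \ref{S2} describes the constraint and sets up the counting, and section \ref{S3} defines the model. Section \ref{S4} solves the ghost sector. Statements (i)--(iii) are derived in section \ref{S5}, and section \ref{S6} lists some open problems. Two appendices contain the current-algebra arguments.

\section{The pure-spinor constraint in $d=6$}\label{S2}

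In this section we cover the cone by two patches and collect the character formul\ae{} used later. We work over $\CC$, so the Lorentz and R-symmetry groups become $G=\SL(4)\times\SL(2)$.

\subsection{Solving the constraint}

The constraint $\ep^{IJ}\la_I\ga^m\la_J=0$ says that the $4\times2$ matrix $\la^\al_I$ has rank at most one. The space $X$ of non-zero solutions is covered by
\begin{equation}\label{patch}
(\la_1,\la_2)=(\mu,\ze\mu)=(\ze'\mu',\mu')\,,\qquad \ze'=1/\ze\,,\quad \mu'=\ze\mu\,.
\end{equation}
Allowing $\mu=0$ gives the total space $Y$ of $\mathcal{O}(-1)^{\oplus4}$ over $\PP^1$. The added $\PP^1$ has codimension four, so a vector bundle on $Y$ has the same $H^0$ and $H^1$ on $X$ as on $Y$.

By \emph{charge} we mean the $\SL(2)$ weight, with $\la_1,\la_2$ of charges $1,-1$. Thus $\ze$ has charge $-2$. Characters are ordinary traces, with fugacities $s_\al$ for $\SL(4)$ ($s_1s_2s_3s_4=1$), $y$ for the charge and $q$ for the level. At momentum $k$ the $s_\al$ are restricted to the stabiliser of $k$.

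\subsection{Counting of states}

One expects the BRST operator to cancel $\mu$ and its conjugate against half of the fermions. This would leave eight bosonic oscillators, from $x^m$, $\ze$ and the conjugate of $\ze$, together with eight fermionic ones. The expectation is confirmed in section \ref{S5}, and it leads to the function
\begin{equation}\label{Z}
Z(y)=y^2\prod_\al\Big(1+\frac{s_\al}{y}\Big)\prod_{m\geq1}
\frac{\prod_\al(1+q^ms_\al/y)(1+q^my/s_\al)}{(1-q^my^2)(1-q^m/y^2)\prod_{\al<\beta}(1-q^ms_\al s_\beta)}\,.
\end{equation}
This is the light-cone Green--Schwarz partition function in $d=10$, written for $\mathbf{8}_v=\mathbf{6}_0+\mathbf{1}_2+\mathbf{1}_{-2}$. Its coefficients $Z_n$ with $n\geq1$ are therefore $\Spin(9)$ characters. Since $y\to1/y$ is a Weyl reflection of $\Spin(9)$,
\begin{equation}\label{Zn}
Z_n(y)=Z_n(1/y)=\Theta\,\ch R_n\,,\qquad \Theta=Z_1=\prod_\al(1+s_\al y)(1+s_\al/y)\,.
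\end{equation}
Note that $\Theta$ is also the character of the polynomials in eight $\theta^\al_I$.

We need one more formula. Let $V$ and $V'$ be spaces of states on the two patches, exchanged by $y\to1/y$. Suppose that both lie in the space $V^\times$ obtained from $V$ by inverting $\ze$, and that $\ch V=\phi(y)\sum_{r\geq0}y^{-2r}$, where $\phi$ is a Laurent polynomial at each level. Then $\ch V^\times=\phi(y)\sum_{r\in\mathbb{Z}}y^{2r}$. Evaluating $\ch V+\ch V'-\ch V^\times$ gives
\begin{equation}\label{index}
\ch(V\cap V')-\ch\frac{V^\times}{V+V'}=\frac{y\,\phi(y)-y^{-1}\phi(1/y)}{y-y^{-1}}\,.
\end{equation}
Both spaces on the left are finite-dimensional at each level, because their charges are bounded above and below.

\section{The $d=6$ pure-spinor model}\label{S3}

In this section we define the worldsheet theory and its BRST complex.

Write $P_{\al\beta}=-\frac12\ga_{m\al\beta}\,\pa x^m$, and let $\beta,\omega_\al$ be conjugate to $\ze,\mu^\al$. The OPEs are
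\begin{equation}
\begin{gathered}
p^I_\al(z)\theta^\beta_J(w)\sim\frac{\de^I_J\de^\beta_\al}{z-w}\,,\qquad
P_{\al\beta}(z)P_{\ga\de}(w)\sim\frac{\nu\,\ep_{\al\beta\ga\de}}{(z-w)^2}\,,\\
\beta(z)\ze(w)\sim\frac1{z-w}\,,\qquad \omega_\al(z)\mu^\beta(w)\sim\frac{\de^\beta_\al}{z-w}\,,
\end{gathered}
\end{equation}
where $\nu\neq0$ depends on conventions. Products are free-field normal ordered. The coordinates $\theta,\ze,\mu$ have modes as in $\ze=\sum\ze_mz^{-m}$, and the other fields as in $\beta=\sum\beta_mz^{-m-1}$. We also write $u_{(m)}=\oint z^mu(z)$. The \emph{level} is the total oscillator weight. A \emph{one-form} is a level-one field made only of coordinates and their derivatives.

The matter Fock space at momentum $k$ is called $M_k$. On it the zero mode of $P_{\al\beta}$ is a numerical matrix $k_{\al\beta}$, with $\Pf k\propto k^2$.

Let $j=\mu^\al\omega_\al$, which corresponds to $2\pa h$ in \cite{GW}. The $\SU(2)$ currents of the ghosts are
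\begin{equation}\label{ghostsl2}
e=\beta\,,\qquad h=-2\ze\beta+j\,,\qquad f=-\ze^2\beta+\ze j-4\pa\ze\,.
\end{equation}
Since $j(z)j(w)\sim-4/(z-w)^2$, these are the Wakimoto currents (\ref{wak}) with $\kappa=-2$, of affine level $-4$. We extend (\ref{patch}) to the momenta by
\begin{equation}\label{glue}
\omega'=\omega/\ze\,,\qquad \beta'=f\,.
\end{equation}
The primed fields again have free OPEs. Wick's theorem gives
\begin{equation}\label{jglue}
\mu'^\al\omega'_\beta=\mu^\al\omega_\beta-\de^\al_\beta\,\frac{\pa\ze}{\ze}\,,\qquad \ze'^2\beta'=-\beta+\frac{j}{\ze}\,,
\end{equation}
and hence $(e',h',f')=(f,-h,e)$. So the $\SU(2)$ currents are globally defined. So are the Lorentz currents, which form the traceless part of $\mu^\al\omega_\beta$ and have affine level $-1$.

The gluing (\ref{glue}) is the only possibility. Quantisations of a curved $\beta\gamma$ system on $X$ form, up to isomorphism, a torsor under the hypercohomology $\mathbb{H}^1(X,\Omega^2\to\Omega^3_{\rm cl})$ \cite{GMS}. Two quantisations that conserve ghost number differ by a class of ghost number zero. The two-forms on $Y$ are built from the line bundles $\mathcal{O}(g-1)$ and $\mathcal{O}(g+2)$ on $\PP^1$ with $g\geq0$, so $H^1(X,\Omega^2)=0$. Every global three-form contains at least two factors $d\mu$ and has positive ghost number. The class therefore vanishes.

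Let $\cD$ and $\cD'$ be the polynomial Fock spaces of the unprimed and primed ghosts, and put $\cD^\times=\cD[\ze^{-1}]$. Define
\begin{equation}
\cA=\cD\cap\cD'\,,\qquad \cB=\cD^\times/(\cD+\cD')\,.
\end{equation}
Thus $\cA$ consists of the ghost operators defined on all of $Y$. At each level the sheaf of operators is a finite extension of vector bundles, so these are also the operators defined on all of $X$. The space $\cB$ is only a tool.

The groups $H^g_n(k)$ are the cohomology on $\cA\otimes M_k$ of the nilpotent operator \cite{GW}
\begin{equation}\label{Q}
Q=\oint\la^\al_Id^I_\al\,,\qquad d^I_\al=p^I_\al+\ep^{IJ}P_{\al\beta}\theta^\beta_J+(\text{one-form cubic in }\theta)\,,
\end{equation}
with $\ep^{12}=1$. It is $G$-invariant. It anticommutes with the supercharges, which have the form $\oint(p^I_\al-\ep^{IJ}P_{\al\beta}\theta^\beta_J+\text{cubic one-form})$. The coefficients of the cubic terms will not be needed.

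\section{The ghost conformal field theory}\label{S4}

In this section we compute the characters of $\cA$ and $\cB$, and identify the operators of \cite{GW} that fail to be global.

The current $j$ is a free boson. Hence the part $\cD_g$ of ghost number $g$ is a direct sum of copies of the Wakimoto module $W_g$ of appendix \ref{A}. It is shown there that $f_0$ is injective on $W_g$ for $g\leq-1$. But $f_0=\beta'_0$ is locally nilpotent on $\cD'$, so $\cA_g=0$ for these $g$.

The graded dual of $\cB_g$ is a submodule of the graded dual of $\cD^\times_g/\cD_g$. By appendix \ref{A} the latter is a sum of copies of $W_{-g-2}$. As $\cB_g$ is finite-dimensional at each level, $f_0$ is locally nilpotent on its dual, and the same argument applies. We conclude that
\begin{equation}\label{vanish}
\cA_g=0\quad(g\leq-1)\,,\qquad\qquad \cB_g=0\quad(g\geq-1)\,.
\end{equation}

Put $\chi_g=(y^{g+1}-y^{-g-1})/(y-y^{-1})$ and define $b_g$ and $\Xi$ by
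\begin{equation}
\begin{aligned}
\sum_gt^gb_g&=\prod_\al\prod_{m\geq0}\frac1{(1-ts_\al q^m)(1-q^{m+1}/ts_\al)}\,,\\
\Xi&=\prod_{m\geq1}\frac1{(1-q^my^2)(1-q^m/y^2)}\,.
\end{aligned}
\end{equation}
Using (\ref{index}) with $\phi=y^gb_g\,\Xi$ and (\ref{vanish}), we obtain the exact characters
\begin{equation}\label{chA}
\ch\cA_g=\chi_g\,b_g\,\Xi\quad(g\geq0)\,,\qquad \ch\cB_g=\chi_{-g-2}\,b_g\,\Xi\quad(g\leq-2)\,.
\end{equation}

Now $\Xi=1+(\chi_2-1)q+\chi_4q^2+\dots$, so level one of $\cA_0$ is $(\mathbf{15},\mathbf{1})+(\mathbf{1},\mathbf{3})$. There is no ghost current, although ghost number is conserved. The obstruction is the term $-4\pa\ze/\ze$ in $j'$, see (\ref{jglue}). At level one, (\ref{chA}) agrees with the list of ghost states in \cite{GM} at all ghost numbers except for this one operator. Its product with an arbitrary superfield accounts for the difference between their index and ours.

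At levels $0,1,2$ the character $b_0$ contains $1,1,3$ Lorentz singlets. Level two of $\cA_0$ therefore contains $3-1=2$ singlets of $G$. They are the Sugawara tensors of the Lorentz and $\SU(2)$ currents, with $c=-5$ and $c=6$. Suppose there were a global stress tensor whose $L_0$ is the level. After averaging over $G$ it would be the sum of these two, since the currents have weight one. But this sum gives $\la$ the weight $\frac58-\frac38=\frac14$ instead of zero. So the $c=10$ stress tensor exists only in a patch. This is an instance of the first Chern class anomaly \cite{Wit,N}. It does not affect the definition of $Q$ or of the level.

\section{BRST cohomology and vertex operators}\label{S5}

In this section we compute the cohomology in one patch and then glue. The problem reduces to finding the kernel of a single operator.

\subsection{One patch}

Introduce
\begin{equation}
\eta=\theta_1\,,\quad \vt=\theta_2-\ze\theta_1\,,\quad \rho=p^1+\ze p^2\,,\quad \pi=p^2\,,\quad \tilde\beta=\beta+\theta_1p^2\,.
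\end{equation}
Then $(\eta,\rho)$, $(\vt,\pi)$ and $(\ze,\tilde\beta)$ are free pairs, and
\begin{equation}
Q=Q_0+\oint\mu P\vt+\oint(\text{one-form})\,,\qquad Q_0=\oint\mu\rho\,.
\end{equation}

We first conjugate $Q$ to $Q_0$. With $A_1=\oint\eta P\vt$ we have $[Q_0,A_1]=\oint\mu P\vt$. A contraction of two $P$'s produces a one-form, so $e^{A_1}Qe^{-A_1}=Q_0+Q'$, where $Q'$ is the integral of a one-form linear in $\mu$ and cubic in the fermions. One-forms have no contractions with each other, so nilpotency gives $\{Q_0,Q'\}=0$.

Let $K=\oint\eta\omega$ and $N=\{Q_0,K\}=\oint(\mu\omega+\eta\rho)$. Decompose $Q'=\sum_{r\geq1}Q'_r$ according to the eigenvalue of $N$, and put $A_2=\sum_rr^{-1}\{K,Q'_r\}$. This is the integral of a one-form quartic in the fermions, and $[Q_0,A_2]=Q'$. Hence
\begin{equation}
e^AQe^{-A}=Q_0\,,\qquad A=A_1+A_2\,.
\end{equation}
The exponentials terminate, since $A$ preserves the level and raises the $\theta$-number.

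The fields $\mu,\omega,\eta,\rho$ form quartets under $Q_0$. The cohomology of $\cD\otimes M_k$ therefore lies at ghost number zero, and equals
\begin{equation}
\cH=\text{Fock space of }(\ze,\tilde\beta,\vt,\pi,P)\text{ at momentum }k\,.
\end{equation}
In the same way the cohomology of $\cD^\times\otimes M_k$ is $\cH^\times=\cH[\ze^{-1}]$. By the symmetry between the patches, the cohomology of $\cD'\otimes M_k$ is a subspace $\cH'\subset\cH^\times$.

We also need the action of the symmetries on $\cH$. The $\SU(2)$ lowering operator is
\begin{equation}
f_0+\oint\theta_2p^1=-\oint(\ze^2\tilde\beta+\ze\,\vt\pi)+\Big\{Q_0,\oint(\ze\eta+\vt)\omega\Big\}\,.
\end{equation}
Reordering changes the integrand only by a multiple of $\pa\ze$. This operator sends $\eta\to\vt+\ze\eta$ and $\vt\to-\ze\vt$. Conjugating it by $e^A$ therefore adds $-\oint\vt P\vt$ and the integral of a one-form quartic in $\eta,\vt$. Terms containing $\eta$ have $N>0$ and act trivially on the cohomology. Terms quartic in $\vt$ would have charge at most $-4$, so they are absent. Dropping the tilde, the lowering operator on $\cH$ is exactly
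\begin{equation}\label{F}
F=-\oint\big(\ze^2\beta+\ze\,\vt^\al\pi_\al+\vt^\al P_{\al\beta}\vt^\beta\big)\,.
\end{equation}

The supercharges with $I=2$ have charge $+1$, and the same argument reduces them to $\oint\pi_\al$. The other four follow by commuting with $F$:
\begin{equation}\label{susy}
\cQ_\al=\oint\pi_\al\,,\qquad \tilde\cQ_\al=\oint(\ze\pi_\al+2P_{\al\beta}\vt^\beta)\,.
\end{equation}

\subsection{Gluing the patches}

Let $I=(\cD+\cD')\otimes M_k$. There are two exact sequences of complexes,
\begin{equation}
\begin{gathered}
0\to I\to\cD^\times\otimes M_k\to\cB\otimes M_k\to0\,,\\
0\to\cA\otimes M_k\to(\cD\oplus\cD')\otimes M_k\to I\to0\,.
\end{gathered}
\end{equation}
By (\ref{vanish}), $\cB$ lives at ghost numbers $g\leq-2$. The first sequence then gives $H^g(I)=0$ for $g>0$, $H^0(I)=\cH^\times$, and $H^g(I)=H^{g-1}(\cB\otimes M_k)$ for $g<0$. The second shows that $H^g(k)=0$ for $g\geq2$. Since $\cA$ has no states of negative ghost number, this proves (i), and also shows that $\cB\otimes M_k$ has cohomology only at $g=-2$. The rest of the long exact sequence reads
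\begin{equation}\label{LES}
H^1(k)=\frac{\cH^\times}{\cH+\cH'}\,,\qquad
0\to H^{-2}(\cB\otimes M_k)\to H^0(k)\to\cH\cap\cH'\to0\,.
\end{equation}

The first equation also constructs the vertex operators. Given $u\in\cH^\times$, split $e^{-A}u=u_0+u'$ into parts regular on the two patches, which is possible because $\cB_0=0$. Then $U=Qu_0=-Qu'$ is globally defined and BRST closed, and every class arises in this way.

\subsection{The kernel of $F$}

We now show that
\begin{equation}\label{inj}
\cH\cap\cH'=0\quad(k\neq0)\,,\qquad\qquad \cH\cap\cH'=\CC\quad(k=0)\,.
\end{equation}
At each level $\cH\cap\cH'$ is a finite-dimensional $\SL(2)$ module, and $F$ kills its lowest-weight vectors. It is thus enough to prove that the kernel of $F$ on $\cH$ is zero for $k\neq0$ and is spanned by the vacuum for $k=0$. The case $k=0$ is treated in appendix \ref{B}.

For $k\neq0$, relabel the spinor indices so that $k_{12}\neq0$. Give all modes of $\vt^3,\vt^4$ degree $-1$ and all modes of $\pi_3,\pi_4$ degree $+1$. For the non-zero modes of $P_{34}$ and $P_{12}$ put
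\begin{equation}
\deg P_{34,m}=-\deg P_{12,-m}=\begin{cases}2\,,&m=-1\,,\\ 1\,,&m\neq0,-1\,.\end{cases}
\end{equation}
Everything else has degree zero. This grading respects the commutation relations. No term of $F$ has positive degree, and the part of degree zero is
\begin{equation}
F_t=-\oint\big(\ze^2\beta+\ze\,\vt\pi+2k_{12}\,z^{-1}\vt^1\vt^2+2t\,\vt^3\vt^4\big)\,,\qquad t=P_{34,-1}\,.
\end{equation}

Suppose $Fv=0$ with $v\neq0$. Then $F_t$ kills the part of $v$ of highest degree. This part is a polynomial in the creation operator $t$, which commutes with $F_t$. Divide it by the largest possible power of $t-1$ and set $t=1$. The result is a non-zero vector killed by $F_1$.

Now $F_1$ is the operator (\ref{F}) with $P$ replaced by a numerical matrix $m(z)$ with $\Pf m=k_{12}/z$. By (\ref{dec}) it is conjugate to $f_0+\hat f_0$. Here $\hat f_0$ is locally nilpotent and commutes with $f_0$, which is the Wakimoto operator with $\kappa=0$ and $g=-1$. So some power of $f_0$ kills a non-zero vector. Appendix \ref{A} shows that this is impossible, which proves (\ref{inj}) for $k\neq0$.

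\subsection{The spectrum}

For $V=\cH$ the function $\phi$ in (\ref{index}) is $y^{-2}Z(y)$. Equations (\ref{Zn}), (\ref{LES}) and (\ref{inj}) then give
\begin{equation}\label{chH1}
\ch H^1_n(k)=\frac{yZ_n(1/y)-y^{-1}Z_n(y)}{y-y^{-1}}=\Theta\,\ch R_n\qquad(n\geq1)\,.
\end{equation}
For $n=0$ and $k\neq0$ the first equality still holds and gives the $16$ components of the off-shell vector multiplet. This proves (\ref{count}).

The character of $H^{-2}(\cB\otimes M_k)$ is the Euler character of that complex. So (\ref{chA}) and (\ref{LES}) give
\begin{equation}\label{H0}
\sum_nq^n\ch H^0_n(k)=\de_{k,0}+\Xi\;\ch M_k\sum_{r\geq0}(-1)^r\chi_r\,b_{-r-2}\,.
\end{equation}
Since $b_{-r-2}$ starts at level $r+2$, the sum is finite at each level. The first term has the content of one superfield in the $\overline{\mathbf{10}}$ at $n=2$. This proves (iii).

It remains to turn (\ref{chH1}) into the isomorphism (\ref{main}). Fix $n\geq1$ and first let $k=0$. Then $\tilde\cQ_\al=\ze_0\pi_{\al,0}+\tau_\al$, where $\tau_\al$ and a partner $\sigma^\al$ are defined by
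\begin{equation}
\begin{aligned}
\tau_\al&=\sum_{m\neq0}\big(\ze_{-m}\pi_{\al,m}+2P_{\al\beta,-m}\vt^\beta_m\big)\,,\\
\sigma^\al&=\sum_{m\neq0}\Big({-m}\,\beta_{-m}\vt^\al_m+\frac1{4\nu}\ep^{\al\beta\ga\de}P_{\ga\de,-m}\pi_{\beta,m}\Big)\,.
\end{aligned}
\end{equation}
The anticommutator $\{\tau_\al,\sigma^\beta\}$ is $\de^\beta_\al$ times the level operator, because both kill the oscillator vacuum and act in the same way on each oscillator. On $\vt^\ga_m$, for example, the two orderings give $-m\de^\ga_\al\vt^\beta_m$ and $-m(\de^\beta_\al\vt^\ga_m-\de^\ga_\al\vt^\beta_m)$. Hence the eight operators $S^b=(\vt^\al_0-\ze_0\sigma^\al/n,\ \sigma^\al/n)$ and the eight supercharges $\cQ_a$ in (\ref{susy}) obey $\{\cQ_a,S^b\}=\de_a^b$.

At $k=0$ the supercharges generate an exterior algebra $\Lambda$, over which free, projective and injective modules coincide. Every $\Lambda$-module is the sum of a free module and a module killed by $\cQ_1\cdots\cQ_8$. A vector $v$ killed by all $\cQ_a$ satisfies $v=\cQ_1\cdots\cQ_8S^8\cdots S^1v$, so it lies in the free summand. The other summand must then vanish. Thus $\cH$, $\cH^\times$ and, by symmetry, $\cH'$ are free at level $n$. The injection $\cH\oplus\cH'\to\cH^\times$ splits, and its cokernel $H^1_n(0)$ is free too. By (\ref{chH1}) its generators transform as $R_n$. This is (\ref{main}) at $k=0$.

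At fixed level and charge, $\cH\oplus\cH'\to\cH^\times$ is a finite matrix that is polynomial in $k$. By (\ref{inj}) it is injective for all $k$. The spaces $H^1_n(k)$ therefore form a $G$-equivariant algebraic vector bundle over $\CC^6$. By complete reducibility, the generators $R_n\subset H^1_n(0)$ extend equivariantly to polynomial sections. Acting on these with the supercharges gives an equivariant, supersymmetric map from $R_n$-valued superfields to $H^1_n(k)$. The set of $k$ where this map is not invertible is closed, is Lorentz invariant and does not contain $0$. It contains no null vector, since null vectors can be boosted towards $0$. This proves (\ref{main}) for $k^2=0$.

For $k^2\neq0$ the supercharges generate a full $16\times16$ matrix algebra. Each side of (\ref{main}) is then the $16$-dimensional module tensored with a representation of $\Spin(5)\times\SL(2)$, and is fixed by its character. The characters agree by (\ref{chH1}), and the proof of (ii) is complete.

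\section{Open problems and discussion}\label{S6}

The off-shell behaviour found in \cite{GW} for the massless states holds at every level of the $d=6$ model. Since there is cohomology for all values of $k^2$, the operator $L_0=\frac12k^2+n$ is not BRST exact on the admissible states. The Virasoro constraints would have to be imposed separately, and section \ref{S4} shows that the usual stress tensor is not available for this purpose. It would be interesting to see how the additional variables of a K3 compactification \cite{CLV} repair both defects.

The match with the ten-dimensional spectrum was obtained through characters, and we have not constructed a natural action of $\Spin(9)$ on the vertex operators. The polynomial map built in section \ref{S5} is invertible outside finitely many non-zero values of $k^2$. We do not know if one polynomial choice works for all $k$ at once.

Our results do not cover the other models of \cite{GW}. In $d=2,4$ the space of non-zero pure spinors is disconnected, and in $d=3$ it is empty. In these cases the massless cohomology depends on the tip of the cone, so a different definition of the quantum ghost system is needed.

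\appendix

\section{$\SU(2)$ current algebra}\label{A}

\subsection{Wakimoto modules}

If $a(z)a(w)\sim2\kappa/(z-w)^2$, the currents
\begin{equation}\label{wak}
e=\beta\,,\qquad h=-2\ze\beta+a\,,\qquad f=-\ze^2\beta+\ze a+(\kappa-2)\pa\ze
\end{equation}
generate $\widehat{sl}_2$ at affine level $\kappa-2$ \cite{Wak,Fr}. Let $W_g$ be the Fock module with $a_0=g$. At level $n$ the Sugawara zero mode is
\begin{equation}\label{sug}
\tfrac12h_0(h_0+2)+2f_0e_0+\sum_{m>0}(h_{-m}h_m+2e_{-m}f_m+2f_{-m}e_m)=\tfrac12g(g+2)+2\kappa n\,.
\end{equation}
This identity also holds with $\ze^{-1}$ adjoined. For $\kappa=0$ we allow $a(z)=g/z+(\text{regular})$ to be any series with central coefficients. Three consequences are used in the text.

\paragraph{Negative $\kappa$.}
For $\kappa<0$ and $g\leq-1$, the operator $f_0$ is injective on $W_g$. We adapt an argument of \cite{Fr}. Let $\mathfrak n$ be spanned by $f_0$ and the negative modes. Since $e_{-m}=\beta_{-m}$ and $h_{-m}-a_{-m}$ does not involve $a$, the quotient $W_g/\mathfrak nW_g$ is spanned by monomials in the modes of $\ze$. If one of degree $r$ and level $n$ survives, (\ref{sug}) gives
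\begin{equation}
(g+1-2r)^2=(g+1)^2+4\kappa n\,,
\end{equation}
which forces $r=n=0$. So $U(\mathfrak n)$ generates $W_g$ from the ground state. The two have the same character up to the factor $y^g$, so $W_g$ is a free $U(\mathfrak n)$-module, and the claim follows.

\paragraph{Zero $\kappa$.}
Take a non-zero submodule on which $f_0$ is locally nilpotent, and filter it by the level of the $(\ze,\beta)$ oscillators. The positive modes kill the lowest non-zero step of the filtration, and the zero modes act on it locally finitely. It therefore contains a vector of charge $\ell\geq0$ killed by $e_0$ and all positive modes. By (\ref{sug}),
\begin{equation}\label{crit}
(\ell+1)^2=(g+1)^2\,.
\end{equation}
For $g=-1$ there is no solution. The vectors killed by some power of $f_0$ form a submodule, so $f_0$ is then injective.

\paragraph{Duality.}
The substitution $\ze_m\to\ze_{-m}$, $\beta_m\to-\beta_{-m}$ (all $m$) and $a_m\to-a_{-m}$ ($m\neq0$) defines an anti-automorphism. Reordering $\beta_0$ and $\ze_0$ shows that it sends $(\ze\beta)_m$ to $-(\ze\beta)_{-m}-\de_{m,0}$ and $(\ze^2\beta)_m$ to $-(\ze^2\beta)_{-m}-2\ze_{-m}$. So each current mode $u_m$ at $a_0=g$ goes to $-u_{-m}$ at $a_0=-g-2$. Taking the residue in $\ze_0$ then identifies the graded dual of $W_g[\ze^{-1}]/W_g$ with $W_{-g-2}$.

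\subsection{Decoupling the fermions}

Let $m_{\al\beta}(z)$ be antisymmetric and invertible, with central coefficients. Assume that $zm$ and $m^{-1}$ are regular at $z=0$, and put $a=\pa\log\Pf m$. By Wick's theorem,
\begin{equation}
\hat e=-\tfrac14\pi m^{-1}\pi\,,\qquad \hat h=-\vt\pi-a\,,\qquad \hat f=-\vt m\vt
\end{equation}
generate $\widehat{sl}_2$ at affine level $2$. The operators $\hat f_0$ and $\Omega=\oint\ze\hat e$ are locally nilpotent. Indeed, each shifts the $\vt$-number by two and raises the level by at most one, whereas the lowest possible level grows quadratically with the $\vt$-number. Conjugation by $e^\Omega$ fixes $\ze$ and $\pi$, and sends
\begin{equation}
\beta\to\beta-\hat e\,,\qquad \vt\to\psi\equiv\vt+\tfrac12\ze m^{-1}\pi\,,\qquad
\hat f\to\hat f+\ze\hat h+2\pa\ze-\ze^2\hat e\,.
\end{equation}
With $e,f$ as in (\ref{wak}) at $\kappa=0$, we obtain
\begin{equation}\label{dec}
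e^\Omega(e+\hat e)e^{-\Omega}=\beta\,,\qquad
e^\Omega(f+\hat f)e^{-\Omega}=-\ze^2\beta-\ze\,\vt\pi-\vt m\vt\,.
\end{equation}

\section{The kernel of $F$ at zero momentum}\label{B}

At $k=0$ the space $\cH$ is a vertex algebra and $F$ is a derivation. Call an element \emph{finite} if some power of $F$ kills it. We first describe the finite elements at $\nu=0$. We then show that none but the constants survive to first order in $\nu$.

\subsection{The algebra at $\nu=0$}

At $\nu=0$ the field $P$ is central. Let $\mathbb{A}$ be the ring generated by $P$, its derivatives and $1/\Delta$, where $\Delta=\Pf P$. Let $\cC$ be the Fock space of $(\ze,\beta,\vt,\pi)$ with coefficients in $\mathbb{A}$, and let $\cC'$ be the algebra of finite elements of $\cC[\ze^{-1}]$. Put
\begin{equation}
\cG=\cC\cap\cC'\,,\qquad \cN=\cC[\ze^{-1}]/(\cC+\cC')\,,
\end{equation}
so that $\cN$ is a $\cG$-module.

We use (\ref{dec}) with $m=P$, for which $a=\pa\log\Delta$ and $g=0$. After applying $e^{-\Omega}$, which we call the decoupled frame, an element is finite exactly when a power of $f_0$ kills it. In the original frame $\cG$ contains the $6+8+3$ currents
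\begin{equation}
\fg_2=\langle P_{\al\beta}\rangle\,,\qquad \fg_3=\langle\pi_\al,\ F\pi_\al=2(P\psi)_\al\rangle\,,\qquad \fg_4=\langle\beta,F\beta,F^2\beta\rangle\,.
\end{equation}
Their OPEs have no double poles (for $\fg_4$ the affine level is $-2+2=0$). The zero modes of $\fg_3$ map $\fg_{r+1}$ to $\fg_r$. We need three facts.

\paragraph{(a)} \emph{These currents and $1/\Delta$ generate $\cG$.}

Work in the decoupled frame. For $a=0$, the finite vectors in the Fock space of $(\ze,\beta)$ are the global sections of the $\beta\gamma$ system on $\PP^1$. These form the irreducible vacuum module at affine level $-2$ \cite{MSV,AM}, so they are generated by $e,h,f$. For $a\neq0$ the extra term $\oint\ze a$ in $f_0$ lowers the $(\ze,\beta)$ level. The leading part of a finite vector can therefore be cancelled by a polynomial in $e,h,f$ with coefficients in $\mathbb{A}$. By induction, $e,h,f$, the fermions and $\mathbb{A}$ generate all finite vectors of $\cC$. Applying $e^\Omega$ gives the claim.

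\paragraph{(b)} \emph{The class $c=[\Delta^{-1}\pa\ze/\ze]\in\cN$ satisfies $\pa c=0$.}

In the decoupled frame, Wick's theorem gives
\begin{equation}
f_{(-1)}\,\pa(1/\ze)=\beta\pa\ze+(\pa-a)(\pa\ze/\ze)\,.
\end{equation}
For $a=0$ this is the stress-tensor anomaly on $\PP^1$ \cite{Wit}. The left side is finite and $\beta\pa\ze\in\cC$, which proves (b).

From $[\pa,u_{(m)}]=-mu_{(m-1)}$ and downward induction it follows that $u_{(m)}c=0$ for $u\in\cG$ and $m\geq0$. Hence $u\mapsto cu\equiv u_{(-1)}c$ is a map of $\cG$-modules that commutes with $\pa$.

\paragraph{(c)} \emph{The map $u\mapsto cu$ is injective.}

Suppose that its kernel is non-zero, and work in the decoupled frame. Fermion annihilators produce a non-zero element of the kernel without fermions. By (\ref{crit}) there is then one of charge zero that is killed by all $\beta_m$ with $m\geq0$. It contains no $\ze$, and so no $\beta$ either, and it lies in $\mathbb{A}$.

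Thus $b\,\pa\ze/\ze+u$ is finite for some non-zero $b\in\mathbb{A}$ and some $u\in\cC$. We may take $u$ to have charge zero and no fermions. Subtracting elements of $\cG$ as in (a), we reduce its $(\ze,\beta)$ level to at most one. Then $u\in\mathbb{A}+\mathbb{A}h$ is itself finite, and so is $b\,\pa\ze/\ze$. This contradicts $f_0^r(\pa\ze/\ze)=(-1)^r(r-1)!\,\pa(\ze^r)$.

\subsection{First order in $\nu$}

Now treat $\nu$ as a formal variable and work modulo $\nu^2$. Say that $u\in\cH|_{\nu=0}$ \emph{lifts} if $u-\nu u'$ is finite for some $u'\in\cH^\times|_{\nu=0}$. In that case $u\in\cG$, and $\de u=[u']\in\cN$ does not depend on the choice of $u'$. Products of finite elements are finite, and the order-$\nu$ correction to a product in $\cH$ lies in $\cH$. So the elements that lift form a subalgebra, and $\de$ is a derivation on it. We claim that
\begin{equation}\label{delta}
\de u=c\,\pa u\,.
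\end{equation}

We start with the currents. The $PP$ contraction gives
\begin{equation}
FP_{\al\beta}=-\nu\,\ep_{\al\beta\ga\de}\,\pa(\vt^\ga\vt^\de)\,,\qquad
F^2\pi_\al\propto\nu\,\pa(\vt^3)_\al\,,\qquad F^3\beta\propto\nu\,\pa(\vt^4)\,,
\end{equation}
while $F(\vt^r\ze^{-s})=(s-r)\vt^r\ze^{1-s}$. It follows that every $J\in\fg_r$ lifts, with $\de J=\pa U_J$. Here $U_J$ lies in the span $L_r$ of the classes $[\vt^r\ze^{-s}]$ with $1\leq s<r$, and $\dim L_r\leq\dim\fg_r$. In particular $U_{P_{\al\beta}}=\ep_{\al\beta\ga\de}[\vt^\ga\vt^\de/\ze]$.

We prove $U_J=cJ$ by induction on $r$. By Wick's theorem,
\begin{equation}
\ze^{-1}\psi^\al\psi^\beta=\vt^\al\vt^\beta/\ze+\tfrac12(P^{-1})^{\al\beta}\,\pa\ze/\ze\pmod{\cC}\,.
\end{equation}
The left side is finite, and $\ep_{\al\beta\ga\de}(P^{-1})^{\ga\de}=-2P_{\al\beta}/\Delta$. Hence $U_P=cP$.

Assume the statement for $\fg_r$. By (c) and the dimension bound, $L_r=c\,\fg_r$ and $\pa$ is injective on $L_r$. Let $J\in\fg_{r+1}$ and $\xi\in\fg_3$. Since $\de\xi$ is a total derivative, $\de(\xi_{(0)}J)=\xi_{(0)}\de J$. As $\xi_{(0)}U_J\in L_r$, it follows that $\xi_{(0)}$ kills $w=U_J-cJ$. The positive modes of all the currents also kill $w$, because $U_J$ has level zero and there are no double poles.

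Thus $\pi(z)w$ and $\psi(z)w$ are regular. In the decoupled frame, the non-negative modes of $\hat e,\hat h,\hat f$ therefore kill $w$ and its $\SL(2)$ partners. Equation (\ref{sug}) with $\kappa=g=0$ now says that the total $\SL(2)$ Casimir vanishes on $w$. But $w$ lies in a sum of doublets if $r=2$, and in a sum of triplets if $r=3$. So $w=0$, which completes the induction.

Both sides of (\ref{delta}) are derivations, and we have shown that they agree on the currents. By (a), any $u$ that lifts becomes a polynomial in the currents after multiplication by a power of $\Delta$. Since $\Delta$ is invertible on $\cN$, equation (\ref{delta}) follows.

Finally, return to the actual value of $\nu$ and suppose that $Fv=0$, with $v\neq0$ at a fixed level. Give $\vt,\pi,P$ the degrees $-1,1,2$. The $\nu$-independent part of $F$ preserves the degree, and the part linear in $\nu$ lowers it by four. Let $v_0$ be the part of $v$ of highest degree, and let $\nu v_1$ be the part whose degree is four less. Then $F(v_0+\nu v_1)=0$ modulo $\nu^2$. So $v_0$ lifts, and $\de v_0=-[v_1]=0$ because $v_1\in\cC$. By (\ref{delta}) and (c) we have $\pa v_0=0$, so $v_0$ is a constant and the level is zero. At level zero $F(\vt^r\ze^s)=-(r+s)\vt^r\ze^{s+1}$, and the kernel is spanned by the vacuum.

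\begin{thebibliography}{99}

\bibitem{B} N.~Berkovits, ``Super-Poincar\'e covariant quantization of the superstring,'' JHEP {\bf 0004} (2000) 018, hep-th/0001035.

\bibitem{ICTP} N.~Berkovits, ``ICTP lectures on covariant quantization of the superstring,'' hep-th/0209059.

\bibitem{GW} P.~A.~Grassi and N.~Wyllard, ``Lower-dimensional pure-spinor superstrings,'' JHEP {\bf 0512} (2005) 007, hep-th/0509140.

\bibitem{W} N.~Wyllard, ``Pure-spinor superstrings in $d=2,4,6$,'' JHEP {\bf 0511} (2005) 009, hep-th/0509165.

\bibitem{GM} P.~A.~Grassi and J.~F.~Morales Morera, ``Partition functions of pure spinors,'' hep-th/0510215.

\bibitem{MSV} F.~Malikov, V.~Schechtman and A.~Vaintrob, ``Chiral de Rham complex,'' math/9803041, section 5.

\bibitem{Wit} E.~Witten, ``Two-dimensional models with $(0,2)$ supersymmetry: perturbative aspects,'' hep-th/0504078.

\bibitem{N} N.~Nekrasov, ``Lectures on curved beta-gamma systems, pure spinors, and anomalies,'' hep-th/0511008.

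\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and E.~Witten, {\it Superstring Theory}, vol.~1, Cambridge University Press (1987).

\bibitem{HFT} A.~Hanany, D.~Forcella and J.~Troost, ``The covariant perturbative string spectrum,'' arXiv:1007.2622.

\bibitem{GK} S.~Gerigk and I.~Kirsch, ``On the relation between hybrid and pure spinor string theory,'' JHEP {\bf 1003} (2010) 106, arXiv:0912.2347.

\bibitem{CLV} O.~Chand\'{\i}a, W.~D.~Linch III and B.~C.~Vallilo, ``The covariant superstring on K3,'' arXiv:1109.3200.

\bibitem{AABN} Y.~Aisaka, E.~A.~Arroyo, N.~Berkovits and N.~Nekrasov, ``Pure spinor partition function and the massive superstring spectrum,'' arXiv:0806.0584.

\bibitem{GMS} V.~Gorbounov, F.~Malikov and V.~Schechtman, ``Gerbes of chiral differential operators II,'' math/0003170.

\bibitem{Wak} M.~Wakimoto, ``Fock representations of the affine Lie algebra $A_1^{(1)}$,'' Commun.\ Math.\ Phys.\ {\bf 104} (1986) 605.

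\bibitem{Fr} E.~Frenkel, ``Lectures on Wakimoto modules, opers and the center at the critical level,'' math/0210029.

\bibitem{AM} T.~Arakawa and F.~Malikov, ``A chiral Borel-Weil-Bott theorem,'' arXiv:0903.1281; ``A vertex algebra attached to the flag manifold and Lie algebra cohomology,'' arXiv:0911.0922.

\end{thebibliography}

\end{document}
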